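\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\title{On the leading strong phase in the $B\to\pi\phi$ decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the CP asymmetry in $B^-\to\pi^-\phi$ involves a strong phase
which is suppressed neither by $\alpha_s$ nor by $1/m_b$. Unitarity requires
the tree amplitude to have an absorptive part, dominated by the three-pion
channel, which a real $\omega$--$\phi$ mixing angle cannot describe. We derive
a formula for it in terms of the $\phi$--continuum interference measured in
$e^+e^-\to\pi^+\pi^-\pi^0$. At leading order the CP-odd rate difference is then
independent of the mixing angle. For $\phi\to K^+K^-$ it is
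${\rm BR}\cdot a_{CP}=+(1.0\pm0.4)\times10^{-8}$. With an estimate of the
subleading phases we find ${\rm BR}\simeq3\times10^{-8}$ and
$a_{CP}=+(27\pm15)\%$, to be compared with the $-8\%$ obtained earlier with a
real mixing angle.
\end{abstract}

\section{Introduction}

The decay $B^-\to\pi^-\phi$ is coming within experimental reach. The LHCb
amplitude analysis of $B^\pm\to\pi^\pm K^+K^-$ gives a branching ratio (BR) of
$(3.2\pm1.5)\times10^{-8}$ and a CP asymmetry of $0.1\pm0.5$ \cite{LHCb,PDG}.
The penguin and tree amplitudes are comparable in this decay, and their weak
phases differ by $\alpha\simeq90^\circ$. The size and sign of the asymmetry
are therefore decided by their relative strong phase.

For a pure $s\bar s$ meson the decay is dominated by electroweak penguins
\cite{Fleischer}. For this case Meli\'c \cite{Melic} found
${\rm BR}=(4.4$--$8.5)\times10^{-9}$ and an asymmetry of $16\%$ in the modified
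perturbative approach, and QCD factorization gives a similar rate \cite{BN}.
Gronau and Rosner \cite{GR} noticed that the tree amplitude induced by
$\omega$--$\phi$ mixing is larger. Li, L\"u and Wang \cite{LLW} combined both
amplitudes, using a real mixing angle, and obtained
${\rm BR}=3.2\times10^{-8}$ and $a_{CP}=-8\%$. Strong phases from
phenomenological $\rho$--$\omega$--$\phi$ mixing in $B\to K\bar K\pi$ were
considered in \cite{mix}.

Our purpose is to determine the leading strong phase from unitarity and data.
We first derive an exact expression for the absorptive part of the tree
amplitude at the $\phi$ peak. We then fix its dominant term, including the sign,
from the $e^+e^-\to3\pi$ line shape, and compare the resulting asymmetry with
the earlier ones.

The tools are not new. The description of a resonance on a continuum goes back
to Fano and Aitchison \cite{Fano}. Achasov and Kozhevnikov \cite{AK} studied
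unitarity corrections to $\omega$--$\phi$ mixing in vector dominance models.
The use of $e^+e^-$ data to fix a phase in a $B$ decay is familiar from
$\rho$--$\omega$ mixing \cite{GOT}. To our knowledge, the relation
(\ref{eq:main}) below and its consequences for $B\to\pi\phi$ are new.

\section{Perturbative model and unitarity}

Since the $\phi$ is unstable, we consider $B^-\to\pi^-X$, where $X$ is a
flavourless $J^{PC}=1^{--}$ system of squared mass $s\simeq m_\phi^2$. The
channels $K^+K^-$, $K_SK_L$ and $\pi^+\pi^-\pi^0$ are labelled $i=+,0,3$.
Our framework is factorization at leading power in $1/m_b$ \cite{BBNS,BN}, in
the form used for a low-mass hadronic system \cite{multi}:
\begin{equation}
{\cal A}_i(s)=\sum_k h_k\,F_i^k(s),\qquad
F_i^k=\langle i,{\rm out}|O_k|0\rangle\ \ \mbox{or}\ \
\langle i,{\rm out}|O_k|B^-\rangle .
\label{eq:fact}
\end{equation}
The $O_k$ are currents or light-cone operators, the sum includes convolutions,
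and phase space is absorbed in $F_i^k$. The coefficients $h_k$ do not depend on
the channel. At lowest order they carry only the weak phases of
$\lambda_q=V_{qb}V_{qd}^*$.

We write $F^q$ for the vacuum matrix element of $\bar q\gamma^\mu q$. The
$b\to d s\bar s$ penguin part of (\ref{eq:fact}) is proportional to
$-\lambda_tF^s$. In the remainder, $X$ is made from $u$ and $d$ quarks by the
operators which also produce $B^-\to\pi^-\omega$. This part is dominated by the
tree amplitude, proportional to $\lambda_uF^T$. We normalize $F^T$ to have the
same $\omega$-pole residue as $F^u$.

For the colour-suppressed tree, $F^T=F^u$ at lowest order. The same equality
holds for the whole tree amplitude in the hard-scattering approach if $X$ has
the asymptotic distribution amplitude $6x(1-x)$, as the $\phi$ does in
\cite{Melic}. The only channel dependence is then the normalization of this
amplitude, which is $F^u$. We do not impose the equality, and describe
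departures from it by a parameter $\kappa$ below.

\paragraph{The amplitude near the peak.}
Time reversal exchanges the in and out states of $X$. There is no such
distinction for the vacuum or for a single $B$ meson. With the usual phase
conventions, each vector $F=(F_i^k)$ therefore obeys Watson's relation
\begin{equation}
F=SF^*,\qquad S=(1+iK)(1-iK)^{-1},
\label{eq:watson}
\end{equation}
with $K$ real and symmetric. The $\phi$ is an isolated narrow resonance, which
means that $K=K_0+gg^T/\Delta$, with $\Delta=m_0^2-s$ and with $K_0$ and $g$
real and regular across the peak. No further assumption on $K_0$ is needed.
We show that
\begin{equation}
F=G+c\,\frac{r+i\,c^\dagger G}{m_\phi^2-s-iw},\qquad w=c^\dagger c ,
\label{eq:form}
\end{equation}
where $G$ and $c$ are regular, $c$ does not depend on the operator, $r$ is a
real constant, and $c^\dagger G$ is real.

By (\ref{eq:watson}), the vector $Q=(1-iK)F$ is real. Since $F$ is finite, it
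has the form $Q=Q_0+e\,g/\Delta$, with $e$ real and $Q_0$ real and regular. Put
\[
L=(1-iK_0)^{-1},\quad W=(1+K_0^2)^{1/2},\quad U=LW,\quad
v=W^{-1}g,\quad b=W^{-1}Q_0 .
\]
Then $U$ is unitary, $v$ and $b$ are real, and $L=W^{-1}(1+iK_0)W^{-1}$.
Inverting the rank-one term in $1-iK$ gives
\begin{equation}
F=LQ_0+Lg\,\frac{e+ig^TLQ_0}{\Delta-ig^TLg}
=Ub+Uv\,\frac{r+iv^Tb}{\Delta+v^TK_0v-iv^Tv},
\label{eq:SM}
\end{equation}
with real $r=e-v^TK_0b$. The zero of the real part of the denominator defines
$m_\phi^2$. We write this real part as $(m_\phi^2-s)/Z(s)$, with $Z>0$, and
absorb $\sqrt Z$ in $v$ and in $r$. For any real $\ell(s)$, the substitution
$b\to b+\ell v$, $r\to r-\ell\,(m_\phi^2-s)$ now leaves $F$ unchanged. The
regular choice $\ell=[r(s)-r(m_\phi^2)]/(m_\phi^2-s)$ makes $r$ constant.
Finally we set $c=Uv$ and $G=Ub$. Then $c^\dagger c=v^Tv$ and
$c^\dagger G=v^Tb$, which proves (\ref{eq:form}).

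At $s=m_\phi^2$ we have $w=m_\phi\Gamma_\phi$, and $\cB_i=|c_i|^2/w$ are the
branching fractions of the $\phi$. By channel 3 we mean the normalized
three-pion state into which the $\phi$ decays; states orthogonal to it do not
resonate. With $\beta_i=G_i/c_i$ one has $c^\dagger G=w\sum_j\cB_j\beta_j$, and
hence
\begin{equation}
F_i(m_\phi^2)=\frac{ic_i}{w}\,R_i,\qquad
R_i=r+iw\sum_j\cB_j\,(\beta_j-\beta_i).
\label{eq:R}
\end{equation}

For the strange current the continuum amplitude is below one percent of the
peak amplitude, so we set $R_i^s=r^s$. For the tree amplitude the situation is
different. Both $r^T$ and the three-pion term $c_3^*G_3^T$ are of first order
in the violation of the OZI rule, the latter because $c_3$ is suppressed and
$G_3^T$ is not. The small OZI factor thus drops out of the phase. Defining
$\epsilon_i=R_i^T/r^s$ and $u_j=w\beta_j^T/r^s$, we obtain
\begin{equation}
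\im\epsilon_i=\sum_j\cB_j\re(u_j-u_i),\qquad
\re\epsilon_i=\frac{r^T}{r^s}+\im u_i .
\label{eq:eps}
\end{equation}
A real mixing angle $\theta$, with
$\phi=\cos\theta\,s\bar s+\sin\theta\,(u\bar u+d\bar d)/\sqrt2$, accounts only
for the term $r^T/r^s=\tan\theta\,f_\omega/(\sqrt2f_\phi)$.

\paragraph{The three-pion term.}
Equation (\ref{eq:form}) also holds for the electromagnetic current,
$F^{\rm em}=(2F^u-F^d-F^s)/3$. Let $R^{\rm em}$ be its numerator,
$\zeta=w\beta_3^{\rm em}/R^{\rm em}$, and $\xi=(m_\phi^2-s)/w$. Then
$F_3^{\rm em}\propto\zeta+1/(\xi-i)$, so that
\begin{equation}
\sigma(e^+e^-\to3\pi)=\sigma_c+\sigma_\phi\,
\frac{1+2\im\zeta+2\xi\re\zeta}{1+\xi^2},\qquad
\sigma_c\ge\sigma_\phi|\zeta|^2 .
\label{eq:sigma}
\end{equation}
The nonresonating three-pion states contribute only to $\sigma_c$. The part of
the cross section odd in $\xi$ therefore measures exactly the overlap needed in
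(\ref{eq:eps}), without a model of the Dalitz plot.

Isospin gives $\beta_3^{\rm em}=(\beta_3^u-\beta_3^s)/3$. It also gives
$R^{\rm em}=(r^u-r^s)/3$, up to a negligible phase of order
$\cB_3\zeta\sim10^{-2}$. It follows that
\begin{equation}
\re u_3=-\kappa\chi\re\zeta,\qquad
\kappa=\frac{\re\beta_3^T}{\re\beta_3^u},\qquad
\chi=\frac{1-r^u/r^s}{1-\re\beta_3^s/\re\beta_3^u}.
\label{eq:u3}
\end{equation}
Here $\chi=1$ up to OZI-violating terms, and $\kappa=1$ for the asymptotic
distribution amplitude.

\paragraph{The asymmetry.}
We define the amplitudes $A_i^\mp$ for $B^\mp\to\pi^\mp\phi$, as seen in
channel $i$, by the height of the peak in the $1^{--}$ wave:
\[
\left.\frac{d\,{\rm BR}(B^\mp\to\pi^\mp i)}{ds}\right|_{s=m_\phi^2}
=\frac{\cB_i\,|A_i^\mp|^2}{\pi w},\qquad
a_{CP}=\frac{|A_i^-|^2-|A_i^+|^2}{|A_i^-|^2+|A_i^+|^2}.
\]
For a pure Breit--Wigner peak, $|A_i^\mp|^2$ is the usual branching ratio. An
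amplitude fit which separates the Breit--Wigner term from a coherent P-wave
continuum measures instead the numerator of (\ref{eq:form}). This ``pole'' value
is obtained by dropping $u_i$ in (\ref{eq:eps}).

The penguin amplitude has the modulus $\cP$ given by
\begin{equation}
\cP^2=\frac{\tau_BG_F^2}{4\pi}\,|\lambda_ta_P|^2f_\phi^2
F_+^2(m_\phi^2)\,p_\phi^3,\qquad a_P=a_3+a_5-\tfrac12(a_7+a_9),
\label{eq:P}
\end{equation}
where $a_n$ are the factorization coefficients, $F_+$ is the $B\to\pi$ form
factor and $p_V$ is the momentum in $B\to\pi V$. The $u$-quark current couples
to the $\omega$ with strength $f_\omega/\sqrt2$, and the $s$-quark current to
the $\phi$ with strength $f_\phi$. By our normalization of $F^T$, the tree
amplitude is therefore $\epsilon_i\cT$, where
\begin{equation}
\cT=\frac{\sqrt2f_\phi}{f_\omega}\left(\frac{p_\phi}{p_\omega}\right)^{3/2}
\sqrt{{\rm BR}(B\to\pi\omega)} .
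\end{equation}
Its coefficient is $a_T=a_1+1.2\,a_2$, the number $1.2$ being
$f_\omega F_+/(f_\pi A_0^{B\to\omega})$. Both $a_T$ and $a_P$ are nearly real
and positive (Section 3), and $\arg(-\lambda_u/\lambda_t)=\alpha$. Hence
\begin{equation}
A_i^\mp=\cP+\epsilon_i\,\cT\sqrt{1\pm a_\omega}\;e^{i(\pm\alpha+\delta)} .
\label{eq:A}
\end{equation}
Here we have allowed for two effects of order $\alpha_s$ or $1/m_b$: the hard
phase $\delta=\arg(a_T/a_P)$, and the CP asymmetry $a_\omega$ of
$B\to\pi\omega$. The small nonstrange penguins are thereby given the same
channel dependence as the tree. Neglecting $a_\omega$ in the interference term,
where it is a $2\%$ correction, we find
\begin{align}
{\rm BR}&=\cP^2+\cT^2|\epsilon_i|^2
+2\cP\cT\cos\alpha\,\re(\epsilon_ie^{i\delta}),\label{eq:BR}\\
{\rm BR}\cdot a_{CP}&=-2\cP\cT\sin\alpha\,\im(\epsilon_ie^{i\delta})
+\cT^2|\epsilon_i|^2a_\omega .\label{eq:CP}
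\end{align}

At leading order $\delta=a_\omega=0$. Inserting (\ref{eq:eps}) and
(\ref{eq:u3}), we arrive at our main result for $\phi\to K^+K^-$:
\begin{equation}
\boxed{\;{\rm BR}\cdot a_{CP}=2\cP\cT\sin\alpha
\Big[\kappa\chi\,\cB_3\re\zeta+(1-\cB_+)\re u_+-\cB_0\re u_0-\eta\Big]\;}
\label{eq:main}
\end{equation}
Here $\eta=\sum\cB_j\re u_j$ runs over the rare decay channels of the $\phi$.
The mixing term $r^T/r^s$ has dropped out, and mixing enters only through the
small correction $\chi-1$. With a real mixing angle alone, the right-hand side
would vanish.

Two further consequences follow at this order. First, (\ref{eq:eps}) implies
$\sum_i\cB_i\im\epsilon_i=0$. The rate differences thus cancel in the sum over
the channels of $X$, as expected from CPT \cite{Wolf}. This is why the phase
does not contradict the absence of soft rescattering between the pion and $X$.
Second, minimizing (\ref{eq:BR}) over $\re\epsilon_i$ gives, for every value of
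the mixing angle,
\begin{equation}
{\rm BR}\ge\cP^2\sin^2\alpha+\cT^2(\im\epsilon_i)^2 .
\label{eq:bound}
\end{equation}

\section{Numerical results and conclusions}

The results are collected in Tables 1 and 2. They follow by direct substitution
in the formulas above. We use $m_\phi=1019.46$~MeV, $\Gamma_\phi=4.25$~MeV,
$\cB_+=0.49$, $\cB_0=0.34$, $\cB_3=0.15\pm0.01$,
${\rm BR}(B\to\pi\omega)=6.9\times10^{-6}$ and $a_\omega=-0.04\pm0.05$
\cite{PDG}. With $f_\phi=233$~MeV and $f_\omega=197$~MeV \cite{BSZ}, this gives
$\cT=4.29\times10^{-3}$, with an error of $6\%$. We take
$\alpha=(90\pm10)^\circ$, where the error allows for the penguin shift of the
weak phase in $B\to\pi\omega$. Columns I and II refer to the two mixing angles
used in \cite{GR}, $\theta=3.34^\circ$ and $4.64^\circ$, or
$\re\epsilon_i=0.035$ and $0.0485$.

\paragraph{The absorptive part.}
The SND cross sections \cite{SND02} at $\sqrt s=1010.17$, $1019.51$ and
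$1027.52$~MeV are $68.5\pm2.4$, $667\pm12$ and $15.3\pm0.7$~nb. These energies
correspond to $\xi=4.35$, $-0.02$ and $-3.81$. The three linear equations
(\ref{eq:sigma}) give $\sigma_\phi(1+2\im\zeta)=665$~nb,
$2\sigma_\phi\re\zeta=135$~nb and $\sigma_c\simeq6$~nb. The reality of
$c^\dagger G$, together with the smallness of the other continua estimated
below, limits $|\im\zeta|$ and $|\im u_3|$ to about $0.02$. Therefore
\begin{equation}
\re\zeta=0.102\pm0.010 .
\end{equation}
The error also allows for the variation of the regular factors across the peak.

This value can be checked against independent data. With real $\zeta$ and
$\sigma_c=\sigma_\phi\zeta^2$, Eq.~(\ref{eq:sigma}) gives $1.5$, $0.1$ and
$0.8$~nb at $1033.8$, $1039.8$ and $1049.8$~MeV. The new SND measurement
\cite{SND26} finds $1.64\pm0.40$, $0.23\pm0.35$ and $0.59\pm0.34$~nb. The sign
of $\zeta$ is unambiguous, since the interference minimum lies above the peak.

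The ratio $\beta_3^s/\beta_3^u$ is about $-\sqrt2$ times the mixing angle at
the $\omega$ mass, which lies between $0.45^\circ$ and $3.34^\circ$ \cite{GR}.
We thus take $\chi=0.92\pm0.06$, so that $\chi\re\zeta=0.094\pm0.011$.

To estimate $\kappa$ beyond the asymptotic model, we note that the $\omega$ pole
is common to $F^T$ and $F^u$. With
$g_{\phi\rho\pi}/g_{\omega\rho\pi}\simeq0.058$, this pole alone gives
\[
u_3\simeq-\frac{f_\omega m_\omega}{\sqrt2f_\phi m_\phi}\,
\frac{g_{\omega\rho\pi}}{g_{\phi\rho\pi}}\,
\frac{w}{m_\phi^2-m_\omega^2}=-0.080 .
\]
This is $85\%$ of the value extracted from the data. Only the remainder depends
on the operator, and we assign $\kappa=1\pm0.25$.

The kaon terms are small, and vector dominance is adequate for them. The $K^-$
has $s$-quark number $+1$ and $u$-quark number $-1$. Its form factors are then
$m_\phi^2/(m_\phi^2-s)$ and $-\frac12\sum_{V=\rho,\omega}m_V^2/(m_V^2-s)$,
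respectively. For neutral kaons the $\rho$ and $\omega$ terms nearly cancel.
Hence
\[
\re u_+\simeq\frac{\Gamma_\phi}{2m_\phi}\sum_{V=\rho,\omega}
\frac{m_V^2}{m_\phi^2-m_V^2}=0.006\pm0.002,\qquad \re u_0=0\pm0.001 .
\]

By the Schwarz inequality, a group of rare channels with branching fraction
$\cB$ contributes at most $\frac13(\cB\,\sigma^u/\sigma_{\rm tot})^{1/2}$ to
$|\eta|$. Here $\sigma_{\rm tot}=4.2\,\mu$b is the total $\phi$ peak cross
section, and $\sigma^u$ is the continuum cross section for a $u$-quark current
of unit charge. For the isovector hadronic channels we take
$\cB=1.5\times10^{-4}$ and $\sigma^u\lesssim100$~nb. For the radiative ones we
take $\cB=0.015$ and $\sigma^u\lesssim4$~nb. Together they give
$|\eta|\lesssim0.002$.

Collecting the terms in (\ref{eq:eps}), we have
\begin{equation}
\im\epsilon_+=-0.0141-0.0031=-0.0172\pm0.0046 ,
\end{equation}
where the first number is the three-pion contribution. Similarly,
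$\im\epsilon_0=-0.0112\pm0.0046$ and $\im\epsilon_3=+0.083\pm0.022$. The pole
value coincides with $\epsilon_0$. In column I the phase of $\epsilon_+$ is
$-26^\circ$.

\paragraph{The hard coefficients.}
For the asymptotic distribution amplitude at $\mu=m_b$, the one-loop vertex
function is $V=-37/2-3i\pi$, and \cite{BBNS,BN}
\begin{align*}
a_P={}&C_3+C_5+\tfrac13(C_4+C_6)
-\tfrac12\left[C_7+C_9+\tfrac13(C_8+C_{10})\right]\\
&+\frac{\alpha_s}{9\pi}\left[(C_4-\tfrac12C_{10})V
-(C_6-\tfrac12C_8)(V+12)\right].
\end{align*}
We take $\alpha_s=0.224$ and, from \cite{BBNS},
\begin{align*}
C_{1,\dots,6}&=(1.081,\,-0.190,\,0.014,\,-0.036,\,0.009,\,-0.042),\\
C_{7,\dots,10}&=(-0.011,\,0.060,\,-1.254,\,0.223)/129 .
\end{align*}
The QCD, electroweak and vertex terms then give
$a_P=(-3.00+4.54+3.23-0.40i)\times10^{-3}$. Leading-twist spectator scattering
is real at this order and increases $a_P$, because $C_4>C_6$. We adopt
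$\re a_P=(6\pm2)\times10^{-3}$.

With $|\lambda_t|=8.6\times10^{-3}$, $F_+=0.265$ and $\tau_B=1.64$~ps,
Eq.~(\ref{eq:P}) yields $\cP=(0.67\pm0.22)\times10^{-4}$. The corresponding
range $\cP^2=(2$--$8)\times10^{-9}$ agrees with \cite{Melic,BN}. The same vertex
function gives $\im a_{1,2}=-\alpha_sC_{2,1}/3$. With $\re a_T\simeq1.2$, the
phases of $a_T$ and $a_P$ are both about $-0.07$ and cancel in $\delta$. We use
$\delta=0\pm0.15$ to allow for higher orders and power corrections.

\paragraph{Conclusions.}
The leading-order rate difference (\ref{eq:main}) is
\begin{equation}
{\rm BR}\cdot a_{CP}=+(1.0\pm0.4)\times10^{-8}\qquad(\phi\to K^+K^-).
\end{equation}
It is $7$ to $14$ times larger than the rate difference found in \cite{Melic},
which has a different origin. It is about four times larger than that of
\cite{LLW}, and of opposite sign. The $B^0\to\bar D^{(*)0}\phi$ rates \cite{Dphi}
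give $\theta\simeq(3.4\pm0.4)^\circ$ and favour column I. Including this error
and the subleading phases, we obtain
\begin{equation}
{\rm BR}\simeq3.2\times10^{-8},\qquad a_{CP}=+(27\pm15)\% .
\end{equation}
At the central values, reversing the sign would require $\delta>0.4$.

The asymmetry depends on the channel in which the $\phi$ is observed, and it is
negative for three pions. Moreover, the absorptive part of the tree amplitude
alone contributes $\cT^2(\im\epsilon_+)^2\simeq5\times10^{-9}$ to the branching
ratio, as much as the penguin does. The bound (\ref{eq:bound}) is then about
$1\times10^{-8}$, and no choice of the mixing angle restores electroweak-penguin
dominance.

Equations (\ref{eq:form})--(\ref{eq:eps}) are exact consequences of unitarity
and time reversal for an isolated resonance. Equation (\ref{eq:main}) also uses
isospin and leading-order factorization. The ranges assigned to $\kappa$,
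$\chi$, $a_P$, $\delta$ and the small continuum terms are estimates, not bounds.
Of these, $\kappa$ can in principle be measured from the three-pion spectrum of
$B^-\to\pi^+\pi^-\pi^0\ell^-\bar\nu$ at large recoil.

\begin{table}[ht]
\centering
\caption{CP-averaged branching ratios (central values), defined by the peak
height in the channel indicated. Columns I and II correspond to
$\theta=3.34^\circ$ and $4.64^\circ$.}
\medskip
\begin{tabular}{lcccc}
\hline
Contributions & $\im\epsilon_i$ & \multicolumn{3}{c}{${\rm BR}/10^{-8}$}\\
\cline{3-5}
 & & earlier & I & II\\
\hline
Penguin only & -- & 0.44--0.85 \cite{Melic} & 0.45 & 0.45\\
Real mixing added & 0 & 3.2 \cite{LLW} & 2.7 & 4.8\\
Complete, $K^+K^-$ & $-0.017$ & -- & 3.2 & 5.3\\
Complete, $K_SK_L$ or pole & $-0.011$ & -- & 2.9 & 5.0\\
Complete, $\pi^+\pi^-\pi^0$ & $+0.083$ & -- & 15 & 17\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
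\centering
\caption{CP asymmetries from (\ref{eq:BR}) and (\ref{eq:CP}). The errors are
added in quadrature at fixed $\theta$. They are strongly correlated between
the rows.}
\medskip
\begin{tabular}{lccc}
\hline
Contributions & \multicolumn{3}{c}{$a_{CP}/10^{-2}$}\\
\cline{2-4}
 & earlier & I & II\\
\hline
Penguin and real mixing & $-8$ \cite{LLW} & $-3\pm12$ & $-4\pm10$\\
Complete, $K^+K^-$ & -- & $+27\pm14$ & $+15\pm11$\\
Complete, $K_SK_L$ or pole & -- & $+19\pm15$ & $+9\pm11$\\
Complete, $\pi^+\pi^-\pi^0$ & -- & $-35\pm13$ & $-31\pm12$\\
\hline
\end{tabular}
\end{table}

\end{document}
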